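\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Kk}{\mathcal{K}}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\dtw}{dtw}

\title{Packing Directed Cycles Half-Integrally: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masa\v{r}\'{i}k, Muzi, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge proved a polynomial Erd\H{o}s-P\'{o}sa theorem for directed cycles that are allowed to overlap: if a directed graph has no $k$ cycles that use every vertex at most four, three, or two times, then it has a feedback vertex set of size $\Oh(k^4)$, $\Oh(k^5)$, or $\Oh(k^6)$, respectively.

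We give one short argument that yields the bound $48k^4$ in all three cases. It works directly with a minimum feedback vertex set, does not involve directed treewidth, and quotes no result other than Menger's theorem. A small variation gives the bound $72k^3$ when every vertex may be used four times.
\end{abstract}

\section{Introduction}

Many results of structural graph theory say that a graph either contains many disjoint copies of some object, or has a small set of vertices that meets all copies. The model for them is the theorem of Erd\H{o}s and P\'{o}sa~\cite{EP}, by which an undirected graph has $k$ vertex-disjoint cycles or a set of $\Oh(k\log k)$ vertices meeting all its cycles. A set of the latter kind is a \emph{feedback vertex set}, and we write $\fvs(G)$ for the least size of one in~$G$.

Directed graphs have proved much harder. Reed, Robertson, Seymour, and Thomas~\cite{RRST} confirmed Younger's conjecture that $\fvs(G)$ is bounded in terms of the largest number of disjoint directed cycles, with a non-elementary bound. Hatzel, Kreutzer, Milani, and Muzi~\cite{HKMM} made the bound elementary. A recent preprint of Campos, Ibiapina, Lopes, Nogueira, and Sau~\cite{CILNS} announces a polynomial bound, of degree above $2\cdot 10^7$.

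Far better bounds hold if the cycles may overlap. For fractional packings, Seymour~\cite{Seymour} obtained $\Oh(k\log k\log\log k)$. In between lie the families of \emph{congestion $p$}, in which no vertex is on more than $p$ of the cycles. They are called \emph{half-integral} for $p=2$ and \emph{quarter-integral} for $p=4$. The main theorem of Masa\v{r}\'{i}k, Muzi, Pilipczuk, Rz\k{a}\.{z}ewski, and Sorge~\cite[Theorem~1]{MMPRS} says that if $G$ has no family of $k$ cycles of congestion $p$, then $\fvs(G)$ is $\Oh(k^4)$ for $p=4$, $\Oh(k^5)$ for $p=3$, and $\Oh(k^6)$ for $p=2$. To our knowledge, these bounds have not been improved since. We give a short proof of the following stronger statement.

\begin{theorem}\label{thm:half}
If a directed graph $G$ has no half-integral family of $k$ cycles, then $\fvs(G)<48k^4$.
\end{theorem}

A half-integral family also has congestion $3$ and $4$, so Theorem~\ref{thm:half} implies all three cases of the theorem of~\cite{MMPRS}. For $p=4$, one step of our proof can be skipped, which saves a further factor of $k$.

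\begin{theorem}\label{thm:quarter}
If a directed graph $G$ has no quarter-integral family of $k$ cycles, then $\fvs(G)<72k^3$.
\end{theorem}

Directed treewidth is at most $\fvs(G)$, so these two theorems also imply the bounds on directed treewidth in~\cite[Theorem~4]{MMPRS}. We do not treat the separate result on packing subgraphs of large directed treewidth~\cite[Theorem~5]{MMPRS}.

On the technical side, the proof in~\cite{MMPRS} passes from feedback vertex sets to directed treewidth by a lemma of Amiri, Kawarabayashi, Kreutzer, and Wollan~\cite{AKKW}, and from there to a well-linked set by a theorem of Reed~\cite{Reed}. It then builds paths through this set and studies linkages between them. If these linkages intersect sparsely, it applies a consequence of the Lov\'{a}sz Local Lemma due to Reed and Wood~\cite{RW}. If they intersect densely, it applies a recursive partitioning lemma for ordered bipartite graphs. We need none of these five tools, for three reasons.
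\begin{itemize}
\item A minimum feedback vertex set is covered by disjoint cycles and, in a minimal counterexample, it is sufficiently well linked. So it supplies both the paths and the linkages. This is also where we gain the factor $k^2$.
\item The dense case is one application of the pigeonhole principle. Among the intersecting pairs of pieces of two paths, those with the same sum of indices appear in opposite orders on the two paths.
\item In the sparse case it is enough to choose paths at random and discard the few that collide.
\end{itemize}

Several ideas are borrowed. The contrast between sparse and dense intersections comes from~\cite{RW,MMPRS}. The idea of threading a linkage onto one path is from~\cite{MMPRS}, and Lemma~\ref{lem:untangle} is a version of their Untangling Lemma. The linkedness of a minimum feedback vertex set (Lemma~\ref{lem:linked}) goes back to~\cite{RRST}, and Lemma~\ref{lem:cover} is a standard use of vertex splitting, for which we claim no novelty. Linkages from the end of a path to its own beginning are used by Campos, Lopes, Nogueira, and Sau~\cite{CLNS} to build brambles. Finally, grouping pairs by their sum is the familiar way to bound the number of edges in a queue layout; see Dujmovi\'{c} and Wood~\cite{DW}.

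\paragraph{Organization and proof outline.}
Section~\ref{sec:prelim} derives two properties of a minimum feedback vertex set from Menger's theorem. They give $2k$ disjoint paths $P_i$, each with many disjoint ``return paths'' from its second half to its first half. Any return path closes a cycle with $P_i$, so it suffices to find pairwise disjoint return paths for $k$ of the paths $P_i$. In Section~\ref{sec:count} we show that many return paths of $P_i$ lie on one common path, and that this forces them to meet those of $P_j$ only rarely. In Section~\ref{sec:main} a random choice finishes the proof of Theorem~\ref{thm:half}. Section~\ref{sec:imp} contains the variation needed for Theorem~\ref{thm:quarter}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and all graphs, walks, paths, and cycles are directed. A path repeats no vertex, and a closed walk has at least one arc. \emph{Disjoint} means vertex-disjoint. For vertices $x,y$ that appear in this order on a path $P$, we write $P[x,y]$ for the subpath from $x$ to $y$. We put $[n]=\{1,\ldots,n\}$.

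A family of cycles may list the same cycle more than once. This convention affects only the constants, since a family of $pk$ cycles of congestion $p$ has at least $k$ distinct members.

\subsection{Linkages}

A \emph{linkage} is a set of pairwise disjoint paths, and its \emph{order} is the number of these paths. It is a linkage \emph{from $B$ to $A$} if $B$ is the set of their first vertices and $A$ is the set of their last vertices. We use Menger's theorem in the following form: if $|A|=|B|=r$, then either there is a linkage from $B$ to $A$, or some set of fewer than $r$ vertices meets every path from $B$ to $A$.

The \emph{sum} $\Ll_1+\cdots+\Ll_p$ of linkages in $G$ is their union, in which every linkage contributes its own copy of each of its arcs. A single path counts as a linkage. All our bounds on congestion come from the following fact.

\begin{observation}\label{obs:sum}
If a sum of $p$ linkages in $G$ contains $k$ arc-disjoint closed walks, then $G$ has a family of $k$ cycles of congestion $p$.
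\end{observation}

\begin{proof}
Take a cycle inside each closed walk. At most $p$ arcs of the sum leave any given vertex, so at most $p$ of these cycles pass through it.
\end{proof}

\subsection{Minimum feedback vertex sets}

\begin{lemma}\label{lem:cover}
Every minimum feedback vertex set $T$ of $G$ is covered by pairwise disjoint cycles of~$G$.
\end{lemma}

\begin{proof}
Split each $t\in T$ into a vertex $t^+$, which keeps the arcs leaving $t$, and a vertex $t^-$, which keeps the arcs entering $t$. On any cycle of $G$, the stretch from a vertex of $T$ to the next one (possibly the same) becomes a path from $T^+$ to $T^-$. Hence a set meeting all paths from $T^+$ to $T^-$ gives a feedback vertex set of $G$, and so it has at least $|T|$ vertices. By Menger's theorem there is a linkage from $T^+$ to $T^-$. Identifying each $t^+$ with $t^-$ turns it into a subgraph of $G$ that contains $T$ and has all in- and out-degrees equal to one.
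\end{proof}

\begin{lemma}\label{lem:linked}
Let $T$ be a minimum feedback vertex set of $G$, and let $A,B\subseteq T$ have size $r$. If there is no linkage from $B$ to $A$, then $G$ has two disjoint subgraphs $G_1,G_2$, each containing a cycle, such that
\[
\fvs(G)<r+\fvs(G_1)+\fvs(G_2).
\]
\end{lemma}

\begin{proof}
By Menger's theorem, some set $S$ with $|S|<r$ meets every path from $B$ to $A$. Let $G_1$ be the subgraph induced by the vertices reachable from $B\setminus S$ in $G-S$, and let $G_2=G-S-V(G_1)$. No arc goes from $G_1$ to $G_2$, so every cycle of $G-S$ lies in $G_1$ or in $G_2$. This gives the inequality.

Note that $G_1$ avoids $A$ and $G_2$ avoids $B$. If $G_1$ were acyclic, then $S\cup(T\setminus B)$ would be a feedback vertex set of $G$. If $G_2$ were acyclic, then $S\cup(T\setminus A)$ would be one. Both sets are smaller than $T$, so neither case occurs.
\end{proof}

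\section{Two counting lemmas}\label{sec:count}

The first lemma shows that two linkages intersect sparsely if each of them lies along a path.

\begin{lemma}[Antidiagonal Lemma]\label{lem:anti}
Suppose that $G$ has no half-integral family of $k$ cycles. Let $\Ll$ and $\Ll'$ be linkages of order $m$ that consist of subpaths of paths $Q$ and $Q'$, respectively. Then fewer than $2km$ pairs $(L,L')\in\Ll\times\Ll'$ intersect.
\end{lemma}

\begin{proof}
Number the paths $L_1,\ldots,L_m$ of $\Ll$ along $Q$, and the paths $L'_1,\ldots,L'_m$ of $\Ll'$ along $Q'$. Suppose that at least $2km$ pairs $(L_i,L'_j)$ intersect. As $i+j$ takes only $2m-1$ values, some $k+1$ of these pairs have the same value of $i+j$. We can therefore list them as $(L_{i_t},L'_{j_t})$ for $0\le t\le k$, with
\[
i_0<i_1<\cdots<i_k\qquad\text{and}\qquad j_0>j_1>\cdots>j_k .
\]
Pick a common vertex $x_t$ of $L_{i_t}$ and $L'_{j_t}$. The vertices $x_0,\ldots,x_k$ are distinct. They appear in this order on $Q$ and in the opposite order on $Q'$. For $t\in[k]$, the path $Q[x_{t-1},x_t]$ followed by $Q'[x_t,x_{t-1}]$ is a closed walk. These $k$ walks are arc-disjoint in $Q+Q'$, which is impossible by Observation~\ref{obs:sum}.
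\end{proof}

The second lemma produces linkages that lie along a path.

\begin{lemma}\label{lem:untangle}
Suppose that $G$ has no half-integral family of $k$ cycles. Let $A$ and $B$ be disjoint sets of size $2km$, let $\Ll$ be a linkage from $B$ to $A$, and let $\Kk$ be a linkage from $A$ to $B$. Then some path of $G$ contains $m$ paths of $\Ll$ as subpaths.
\end{lemma}

\begin{proof}
For $b\in B$, let $R(b)$ be the walk that starts at $b$, follows a path of $\Ll$, and then follows a path of $\Kk$. Let $\pi(b)$ be its last vertex. Then $\pi$ is a permutation of $B$, and the walks $R(b)$ are arc-disjoint in $\Ll+\Kk$. Let $W(b)$ be the concatenation of $R(b),R(\pi(b)),\ldots,R(\pi^{m-1}(b))$. If some $W(b)$ is a path, we are done. So assume that every $W(b)$ repeats a vertex, and hence contains a cycle.

The walks $W(b)$ and $W(b')$ are arc-disjoint in $\Ll+\Kk$ unless $b'=\pi^j(b)$ for some $j$ with $|j|<m$. Thus each $b$ rules out fewer than $2m$ elements of $B$, itself included. Since $|B|=2km$, we can greedily select $k$ arc-disjoint walks $W(b)$. By Observation~\ref{obs:sum}, this is a contradiction.
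\end{proof}

\section{Wrapping up the proof of Theorem~\ref{thm:half}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $k$ be the least integer for which the theorem fails, let $G$ be a counterexample, and let $T$ be a minimum feedback vertex set of $G$. Set
\[
m=4k^2\qquad\text{and}\qquad r=2km=8k^3,\qquad\text{so that}\qquad |T|\ge 48k^4=6kr .
\]

\medskip\noindent\textbf{Step 1: linkages.}
We claim that for all $A,B\subseteq T$ of size $r$ there is a linkage from $B$ to $A$. If not, take $G_1$ and $G_2$ from Lemma~\ref{lem:linked}, and let $k_i$ be the least integer such that $G_i$ has no half-integral family of $k_i$ cycles. The two graphs are disjoint, so $(k_1-1)+(k_2-1)\le k-1$. Both contain a cycle, so $k_1,k_2\ge2$, and hence $k_1,k_2\le k-1$. It follows that
\[
k_1^4+k_2^4\le(k+1)(k-1)^3\le k^4-k^3 .
\]
By the minimality of $k$ we get $\fvs(G)<8k^3+48(k^4-k^3)<48k^4$, a contradiction.

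\medskip\noindent\textbf{Step 2: paths.}
By Lemma~\ref{lem:cover}, the set $T$ is covered by disjoint cycles, and there are fewer than $k$ of them. From each of these cycles, cut out as many disjoint paths with exactly $2r$ vertices of $T$ as possible. Fewer than $2r$ vertices of $T$ are left over on each cycle, so the paths cover at least $6kr-2kr=4kr$ vertices of $T$. We thus have $2k$ disjoint paths $P_1,\ldots,P_{2k}$, each with $2r$ vertices of $T$. Let $A_i$ be the set of the first $r$ of these vertices on $P_i$, and $B_i$ the set of the last $r$.

\medskip\noindent\textbf{Step 3: sparse intersections.}
By Step~1 there are linkages from $B_i$ to $A_i$ and from $A_i$ to $B_i$. So Lemma~\ref{lem:untangle} gives a set $\Ll_i$ of $m$ disjoint paths, each starting in $B_i$ and ending in $A_i$, that are all subpaths of one path. By Lemma~\ref{lem:anti}, for $i\ne j$ the proportion of pairs in $\Ll_i\times\Ll_j$ that intersect is less than $2km/m^2=1/(2k)$.

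\medskip\noindent\textbf{Step 4: cycles.}
For $i\in[2k]$, choose $L_i\in\Ll_i$ uniformly and independently at random. The expected number of pairs $i<j$ for which $L_i$ meets $L_j$ is less than $\binom{2k}{2}/(2k)<k$. Fix an outcome with fewer than $k$ such pairs, and discard one index from each pair. This leaves a set $I$ of at least $k$ indices such that $\{L_i : i\in I\}$ is a linkage.

Since $A_i$ precedes $B_i$ on $P_i$, the path $L_i$ and a subpath of $P_i$ together form a closed walk. For $i\in I$, these walks are arc-disjoint in the sum of the two linkages $\{L_i : i\in I\}$ and $\{P_i : i\in I\}$. By Observation~\ref{obs:sum}, the graph $G$ has a half-integral family of $k$ cycles, a contradiction.
\end{proof}

\section{Improved bound for congestion four: Proof of Theorem~\ref{thm:quarter}}\label{sec:imp}

With congestion four we can do without Lemma~\ref{lem:untangle}, because the antidiagonal argument can be run along closed walks. We order each linkage as in~\cite{MMPRS}. Call a linkage from $B$ to $A$ \emph{reversible} if $A\cap B=\emptyset$ and $G$ also has a linkage from $A$ to $B$.

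\begin{lemma}\label{lem:anti4}
Suppose that $G$ has no quarter-integral family of $k$ cycles, and let $\Ll$ and $\Ll'$ be reversible linkages of order $m$. Then fewer than $6km$ pairs $(L,L')\in\Ll\times\Ll'$ intersect.
\end{lemma}

\begin{proof}
Let $\Kk$ and $\Kk'$ be linkages in the opposite directions to $\Ll$ and $\Ll'$. By alternately following paths of $\Ll$ and of $\Kk$, we decompose $\Ll+\Kk$ into arc-disjoint closed walks, which we call \emph{tours}. By Observation~\ref{obs:sum} there are fewer than $k$ tours. Number the paths $L_1,\ldots,L_m$ of $\Ll$ tour by tour, and within a tour in the order of traversal. Define the tours of $\Ll'+\Kk'$ and the numbering $L'_1,\ldots,L'_m$ in the same way.

Suppose that at least $6km$ pairs $(L_i,L'_j)$ intersect. Then $3k+1$ of them have the same value of $i+j$. So there are indices $i_0<\cdots<i_{3k}$ and $j_0>\cdots>j_{3k}$, and distinct vertices $x_0,\ldots,x_{3k}$ with $x_t$ on both $L_{i_t}$ and $L'_{j_t}$. Each tour occupies an interval of the numbering. Hence $L_{i_{t-1}}$ and $L_{i_t}$ lie on different tours for fewer than $k$ values of $t\in[3k]$, and the same holds for $L'_{j_{t-1}}$ and $L'_{j_t}$.

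For each of the at least $k$ remaining values of $t$, walk along a tour of $\Ll+\Kk$ from $x_{t-1}$ on $L_{i_{t-1}}$ to $x_t$ on $L_{i_t}$. Then return along a tour of $\Ll'+\Kk'$ from $x_t$ on $L'_{j_t}$ to $x_{t-1}$ on $L'_{j_{t-1}}$. Both sequences of indices are strictly monotone, so different values of $t$ use non-overlapping stretches of the tours. We obtain $k$ arc-disjoint closed walks in $\Ll+\Kk+\Ll'+\Kk'$, which is impossible by Observation~\ref{obs:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Take a counterexample $G$ with $k$ least, and let $T$ be a minimum feedback vertex set. We follow Section~\ref{sec:main} with $m=r=12k^2$, so that again $|T|\ge72k^3=6kr$.

In Step~1, define $k_1$ and $k_2$ using quarter-integral families. Then $k_1^3+k_2^3\le(k+1)(k-1)^2\le k^3-k^2$, and a missing linkage would give $\fvs(G)<12k^2+72(k^3-k^2)<72k^3$. Step~2 is unchanged. In Step~3, let $\Ll_i$ be an entire linkage from $B_i$ to $A_i$, which exists and is reversible by Step~1. By Lemma~\ref{lem:anti4}, for $i\ne j$ the proportion of intersecting pairs in $\Ll_i\times\Ll_j$ is less than $6km/m^2=1/(2k)$. Step~4 now yields a family of $k$ cycles that is half-integral, and in particular quarter-integral, a contradiction.
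\end{proof}

\section{Conclusions}

The four factors of $k$ in Theorem~\ref{thm:half} are easy to locate. One is the number of paths $P_i$, one comes from each of Lemmas~\ref{lem:anti} and~\ref{lem:untangle}, and one from the random choice. Theorem~\ref{thm:quarter} removes the factor due to Lemma~\ref{lem:untangle}. Can it also be removed for half-integral families, giving the bound $\Oh(k^3)$? The authors of~\cite{MMPRS} ask whether, for some constant congestion, the absence of $k$ cycles bounds the directed treewidth by $k$ times a polylogarithmic factor. Our argument does not answer this question.

\end{document}
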